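# Dimension-Free Statistical Inference for Functional Stochastic Gradient Descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference for stochastic gradient descent (SGD) in high or infinite dimension has relied on approximating the estimator by a sum of independent terms, or on a specific model for the covariates. The first approach needs vanishing step sizes and can fail at step sizes of constant order. We develop a theory that needs neither. For SGD in an arbitrary reproducing kernel Hilbert space with bounded kernel, under the squared loss or a class of convex losses including the logistic loss, we prove a finite-sample Gaussian approximation whose constants do not depend on the kernel, the dimension or the data distribution. It requires only a Lindeberg-type condition. An online swap bootstrap with a fixed number of replicates then gives asymptotically exact simultaneous confidence sets. We verify the condition for non-parametric least squares at non-vanishing step size, for least squares in any dimension, and for logistic regression with dimension proportional to the sample size. The proofs combine a second-order Poincaré inequality that uses only deletions of observations with a deterministic operator norm bound on the effect of deleting two steps of SGD.

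## 1 Introduction

Stochastic approximation minimizes an expected loss by taking one noisy gradient step per observation. Each observation is used once, which suits large data sets and data streams. For statistical use, its output has to be accompanied by a measure of uncertainty, preferably computed in the same pass.

Consider the regression model $Y=f^*(X)+\epsilon$, with $f^*$ in a reproducing kernel Hilbert space (RKHS). Dieuleveut and Bach [2] obtained optimal $L^2$ rates for functional SGD. Liu, Shang and Yang [1] began the study of inference. They expand the averaged iterate into a leading sum of independent terms and a remainder, and show that an online multiplier bootstrap reproduces the leading term. They assume Gaussian noise, bounded Lipschitz eigenfunctions, and eigenvalues of order $j^{-\alpha}$ with $\alpha>2$. With step size $\gamma$ and effective dimension $D=(n\gamma)^{1/\alpha}$, their error bound for confidence bands is $(D^3/n)^{1/8}+\gamma^{1/4}$, up to logarithms.

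The requirement $\gamma\to0$ is inherent in such an expansion. When $\gamma$ is of constant order, even the best approximation by a sum of independent terms can miss a fixed fraction of the variance (Remark 3.4). Yet this regime is important. For pointwise estimation over an RKHS ball, the bias and variance bounds balance at $\gamma\asymp1$. With $d$ standardized covariates and $n\asymp d$, smaller steps barely move the predictions. Our aim is an inferential theory that covers this regime without a model for the covariates.

In fixed dimension, asymptotic normality goes back to Ruppert and to Polyak and Juditsky [3]. The online bootstrap is studied in [4, 5], and constant steps can be treated by Markov chain methods [6]. In growing dimension, the closest result is that of Agrawalla, Balasubramanian and Ghosal [7]. They prove a central limit theorem for one linear functional of least squares SGD when $n\ge d^{1+c}$, with vanishing steps and only finite moment assumptions. For $n\asymp d$, scaling limits of summary statistics are known for Gaussian and product-type designs [8, 9]. Cheng, Chen and Lin [10] construct nearly optimal bands for batch kernel gradient flow, again by linearization. We know of no earlier central limit theorem for SGD at non-vanishing step size that allows a general design in infinite or proportional dimension.

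We prove such a theorem (Section 3) and derive an online bootstrap from it (Section 4). There are three applications.

1. **Non-parametric least squares.** Bands have coverage error $(D/n)^{1/8}$, up to logarithms, for every $\alpha>1$ and every $\gamma\in[1/n,1]$. At any fixed $\gamma$, the pointwise interval is asymptotically exact for every $f^*$ in the RKHS, and its length has the minimax order.
2. **Least squares in any dimension.** Under moment equivalence, the normal approximation error is $n^{-1/2}$ up to logarithms, whatever the dimension and the spectrum. For well-conditioned designs, all coordinates of the projection parameter are covered simultaneously once $n\gtrsim d\log n$.
3. **Logistic regression with $n\asymp d$.** Linear functionals of SGD are Gaussian about their means, with error $n^{-1/2+o(1)}$. The coordinates of the sub-Gaussian design may be arbitrarily dependent, and the labels need not follow any model.

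Our first technical contribution is a second-order Poincaré inequality for arbitrary independent variables. Chatterjee's inequality [11] involves the operator norm of a Hessian, but requires inputs that are smooth images of Gaussians. The usual discrete versions [12, 13] take absolute values of second differences, and this gives bounds of order one when $n\asymp d$. Our inequality keeps the operator norm and involves only deletions. It starts from a representation in the style of Ivanisvili, van Handel and Volberg [14], and uses the smooth maximum of [15].

Our second contribution bounds this operator norm for SGD, for every data sequence and every time horizon. The starting point is the energy inequality behind the $H^\infty$ optimality of the LMS filter [16].

Section 2 sets up the problem. Sections 3 and 4 state the results, Section 5 outlines the argument, and Section 6 discusses limitations. Section 7 contains complete proofs.

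**Notation.** $C$ and $c$ denote positive constants, also when they appear as exponents. They are absolute in the theorems, except that $C_J$ depends on $J$. In the corollaries they may depend on $J$ and on the fixed quantities in the hypotheses. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, $|\cdot|_2$ and $|\cdot|_\infty$ for vector norms, and $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm HS}$ for matrix norms. Products, quotients and square roots of vectors are taken entrywise. Throughout, $n\ge2$.

## 2 Background and Problem Formulation

### 2.1 Kernels and functional SGD

**Assumption 1.** $\mathbb H$ is a separable RKHS on $\mathcal X$ with measurable kernel $K$, and $K(x,x)\le1$. The observations $Z_k=(X_k,Y_k)$ are i.i.d.

Put $K_x=K(x,\cdot)$, $\phi_k=K_{X_k}$ and $\Sigma=\mathbb E[\phi_1\otimes\phi_1]$. Linear models with $|x|_2^2\le d$ correspond to $K(x,x')=x^\top x'/d$. There a constant $\gamma$ is the usual learning rate $\gamma/d$.

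Let $\psi(t,y)$ be the derivative of the loss with respect to the prediction $t$. Starting from $\hat f_0=0$, define
$$\hat f_k=\hat f_{k-1}-\gamma_k\,\psi(\hat f_{k-1}(X_k),Y_k)\,\phi_k,\qquad \bar f=\sum_{k=1}^n\omega_k\hat f_k .$$
The weights $\omega_k$ are deterministic and otherwise arbitrary. They include the last iterate and all the usual averages. Let $\bar\gamma=\max_k\gamma_k$.

**Assumption 2.** One of the following holds.

- *(Least squares)* $\psi(t,y)=t-y$ and $0<\gamma_k\le1$.
- *(Convex loss)* $|\psi|\le1$, $0<\partial_t\psi\le1$, and $|\partial_t^r\psi|\le\partial_t\psi$ for $r=2,3,4$. Moreover $\gamma_k\equiv\gamma\in(0,\gamma_0]$, where $\gamma_0$ is a sufficiently small absolute constant.

The second condition is a form of generalized self-concordance [17]. It holds for the logistic loss, where $\psi=(1+e^{-t})^{-1}-y$, and for the robust loss with $\psi=\tanh((t-y)/2)$.

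### 2.2 Influence weights

Let $c_k=\partial_t\psi(\hat f_{k-1}(X_k),Y_k)$, $\Lambda=\max_k c_k^{-1}$ and $P_k=I-\gamma_kc_k\,\phi_k\otimes\phi_k$. For $v\in\mathbb H$, the *influence weights* $w_v=(w_{k,v})_{k\le n}$ are
$$w_{k,v}=\gamma_k\Big\langle \phi_k,\ \sum_{j\ge k}\omega_jP_{k+1}\cdots P_j\,v\Big\rangle .$$
They measure the first-order effect of step $k$ on $\langle v,\bar f\rangle$, and can be computed from the run. For least squares, $\langle v,\bar f\rangle=\sum_kw_{k,v}Y_k$.

### 2.3 Problem formulation

Fix a set $V\subset\mathbb H$ of $p$ elements, and let $F=(F_v)_{v\in V}$ with $F_v=\langle v,\bar f\rangle$. The choice $v=K_x$ gives $\bar f(x)$. We seek simultaneous confidence intervals for $\mathbb EF$, and for the underlying parameter when the bias is small.

Fix $q\ge8$, assume $F\in L^q$, and put
$$\sigma^2=\max_v\operatorname{Var}F_v>0,\qquad L=q\,(np)^{1/q}.$$
Always $L\ge\log(np)$. The choice $q=8\vee\log(np)$ gives $L\le C\log(np)$.

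## 3 Finite-Sample Gaussian Approximation of Functional SGD

### 3.1 A second-order Poincaré inequality based on deletions

In this subsection $F$ may be any $\mathbb R^p$-valued function in $L^q$ of independent variables $Z_1,\dots,Z_n$. Let $F^{(k)}$ be any function that does not involve $Z_k$. Let $F^{(jk)}=F^{(kj)}$ be any function that involves neither $Z_j$ nor $Z_k$. For SGD, these are obtained by skipping the corresponding steps. Define
$$D_kF=F-F^{(k)},\qquad D_{jk}F=F-F^{(j)}-F^{(k)}+F^{(jk)}\quad(j\ne k),\qquad D_{kk}F=0 .$$
Write $DF_v$ and $D^2F_v$ for the resulting vector and matrix, and set
$$A=\max_v\big(|DF_v|_\infty\vee\|D^2F_v\|_{\rm op}\big),\qquad B=\max_v\big(|DF_v|_2\vee\|D^2F_v\|_{\rm HS}\big),$$
$$\delta=1\wedge\frac{\|A\|_q\|B\|_q^2}{\sigma^3}.$$
The quantity $\delta$ plays the role of the Lyapunov ratio. Let $N$ be a centered Gaussian vector with the covariance of $F$.

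**Theorem 3.1 (Gaussian approximation).**

1. *(One functional)* If $p=1$, the Wasserstein-1 distance between $(F-\mathbb EF)/\sigma$ and $N(0,1)$ is at most $C\delta$.
2. *(Maximum norms)* Split the coordinates into $J+1$ blocks, and let $M(y)\in\mathbb R^{J+1}$ list the maximum norms of the blocks of $y$. Let $\varepsilon=C_JL^3\delta^{1/4}$. For every Borel set $E\subset\mathbb R^{J+1}$,
$$\mathbb P\big(M(F-\mathbb EF)/\sigma\in E\big)\le\mathbb P\big(M(N)/\sigma\in E^{\varepsilon}\big)+\varepsilon,$$
where $E^\varepsilon$ is the $\varepsilon$-neighborhood of $E$ in the maximum norm.

### 3.2 Pathwise second-order stability

For SGD, all pairwise interactions are controlled by the first-order weights.

**Theorem 3.2 (Pathwise bounds).** Under Assumptions 1 and 2, the following hold for every data sequence and every $n$.

1. *(Least squares)* With $r_k=Y_k-\hat f_{k-1}(X_k)$,
$$A\le2|r|_\infty\max_{k,v}\sqrt{\bar\gamma/\gamma_k}\,|w_{k,v}|,\qquad B\le2|r|_\infty\max_v|w_v|_2 .$$
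2. *(Convex loss)*
$$A\le C\Lambda^C\max_v|w_v|_\infty,\qquad B\le C\Lambda^C\max_v|w_v|_2 .$$

Thus, apart from the factor involving $|r|_\infty$ or $\Lambda$, SGD is approximately Gaussian when $|w|_\infty|w|_2^2\ll\sigma^3$. This is the familiar condition for a weighted sum of independent variables.

For least squares the condition can be expressed through population quantities. Let $f_k^\circ=\mathbb E\hat f_k$, which is the population gradient descent iterate, and define
$$\Omega_{k,v}=\gamma_k\sum_{j\ge k}\omega_j\prod_{l=k+1}^j(I-\gamma_l\Sigma)\,v,\qquad e_k=Y_k-f^\circ_{k-1}(X_k),$$
$$a=\Big\|\max_{k,v}\sqrt{\bar\gamma/\gamma_k}\,|\Omega_{k,v}(X_k)|\Big\|_{2q},\qquad b^2=\max_v\sum_k\mathbb E\,\Omega_{k,v}(X)^2,\qquad R=\big\|\max_k|e_k|\big\|_{2q}.$$

**Theorem 3.3 (Least squares with any kernel and design).** In the least squares case, suppose that $R<\infty$ and $\operatorname{Var}(Y\mid X)\ge\sigma_0^2>0$. Then $\sigma\ge\sigma_0b$ and
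$$\delta\le CL^C(R/\sigma_0)^3\,\frac ab .$$

The noise may be heteroscedastic, and $\mathbb E[Y\mid X]$ need not belong to $\mathbb H$.

**Remark 3.4.** These results cannot be obtained by linearization. Let $X$ be uniform on the unit sphere of $\mathbb R^d$ and $K(x,x')=x^\top x'$. Let $Y$ be an independent random sign. Take least squares with $\gamma=1$, the last iterate, and $\|v\|=1$.

Since $\mathbb E\|\hat f_k\|^2=(1-1/d)\mathbb E\|\hat f_{k-1}\|^2+1$, we have $\operatorname{Var}F_v=1-(1-1/d)^n$. The best $L^2$ approximation by a sum of independent terms is $\sum_k(1-1/d)^{n-k}v(X_k)Y_k$. When $d\to\infty$ and $n/d\to t>0$, it carries only the fraction $(1+e^{-t})/2$ of the variance.

Some Lindeberg-type condition is also unavoidable. For $K\equiv1$ and $\gamma=1$, the last iterate equals $Y_n$.

## 4 Online Statistical Inference via a Swap Bootstrap

### 4.1 The online procedure

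A valid bootstrap must reproduce the interactions between observations as well as their individual effects. We achieve this by giving every bootstrap run exactly the law of the original run. The procedure reads $2n$ observations in pairs. Fix integers $1\le i\le J$.

**Algorithm 1.**

1. Maintain SGD runs labelled $(j,+)$ and $(j,-)$ for $j=0,\dots,J$.
2. When the $k$-th pair arrives, toss an independent fair coin for each $j$. It decides which member of the pair updates run $(j,+)$. The other member updates run $(j,-)$.
3. Form the estimator $\tilde f=(\bar f^{0,+}+\bar f^{0,-})/2$. For $j=1,\dots,J$, compute $M_j=\frac12\max_v|\langle v,\bar f^{j,+}-\bar f^{j,-}\rangle|$.
4. Report the intervals $\langle v,\tilde f\rangle\pm M_{(i)}$, where $M_{(i)}$ is the $i$-th smallest of $M_1,\dots,M_J$.

The nominal level is $i/(J+1)$, so $i=J=19$ gives 95%. The cost is that of $2J+2$ runs, and no variance or Hessian is estimated. Paired half-samples go back to McCarthy [18]. Inference for SGD from a few runs or replicates appears in [19, 20, 21]. What is new here is validity in the present generality.

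### 4.2 Bootstrap validity

**Theorem 4.1 (Coverage).** Suppose Assumptions 1 and 2 hold, and let $\delta$ and $\sigma$ refer to a single run. For any deterministic target $\theta\in\mathbb R^p$, put
$$\varepsilon=1\wedge\big(L^3\delta^{1/4}+|\theta-\mathbb EF|_\infty/\sigma\big).$$
Then
$$\Big|\mathbb P\Big(\max_v|\langle v,\tilde f\rangle-\theta_v|\le M_{(i)}\Big)-\frac i{J+1}\Big|\le C_J\,\varepsilon\log^2(8p/\varepsilon).$$
If $L^3\delta^{1/4}\to0$, then $M_{(i)}=O_{\mathbb P}(\sigma\sqrt{\log 2p})$.

### 4.3 Non-parametric confidence bands

Let $\mathcal N_x(\lambda)=\langle K_x,(\Sigma+\lambda)^{-1}K_x\rangle$.

**Assumption 3.** $\mathcal X=[0,1]^d$ with $d$ fixed, and $x\mapsto K_x\in\mathbb H$ is Hölder continuous. For some $\alpha>1$, we have $\sup_x\mathcal N_x(\lambda)\asymp\lambda^{-1/\alpha}$ on $(0,1]$. Moreover $Y=f^*(X)+\epsilon$ with $f^*\in\mathbb H$, where
$$\mathbb E[\epsilon\mid X]=0,\qquad \mathbb E[\epsilon^2\mid X]\ge\sigma_0^2>0,\qquad \mathbb E[e^{|\epsilon|/\kappa}\mid X]\le2.$$

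The kernel conditions follow from those of [1] by the Mercer expansion. They also hold for Sobolev and Matérn kernels when the design density is bounded above and below. Indeed, $\mathcal N_x(\lambda)=\sup_f f(x)^2/(\mathbb Ef(X)^2+\lambda\|f\|^2)$. The Gagliardo–Nirenberg inequality and a bump function therefore give the two bounds at every $x$.

**Corollary 4.2.** Under Assumptions 1 and 3, use least squares with $\omega_k=1/n$ and any step size $\gamma_k\equiv\gamma\in[1/n,1]$. Let $D=(n\gamma)^{1/\alpha}$.

1. *(Global inference)* Take the maxima in Algorithm 1 over all $x\in\mathcal X$. The band has radius $O_{\mathbb P}(\sqrt{D\log n/n})$. Its coverage error for $\mathbb E\bar f$ is at most $C(\log n)^C(D/n)^{1/8}$.
2. *(Coverage of $f^*$)* If $f^*\in\Sigma^s\mathbb H$ for some $0<s\le1/2$, the same bound holds for the coverage of $f^*$, with the additional term $C(\log n)^C(n\gamma)^{-s}\gamma^{-1/2}$.
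3. *(Local inference)* Fix $\gamma\in(0,1]$ and a point $x$ with $\mathcal N_x(\lambda)\asymp\lambda^{-1/\alpha}$, and take $V=\{K_x\}$. For every $f^*\in\mathbb H$, the interval covers $f^*(x)$ with probability tending to $i/(J+1)$. Its length is $O_{\mathbb P}(n^{-(\alpha-1)/(2\alpha)})$.

**Remark 4.3.** Part 3 needs no knowledge of $\alpha$ and no undersmoothing. The coverage statement is for each fixed $f^*$. The length matches the minimax rate for estimating $f^*(x)$ over the unit ball of $\mathbb H$ under Gaussian noise. For the lower bound, apply the two-point method to $\pm f$, where $f=(n\mathcal N_x(1/n))^{-1/2}(\Sigma+1/n)^{-1}K_x$. This function satisfies $\|f\|^2+n\mathbb Ef(X)^2=1$ and $f(x)^2=\mathcal N_x(1/n)/n$.

**Remark 4.4.** Polynomial tails are also covered. Suppose the exponential moment is replaced by $\mathbb E[|\epsilon|^{2q}\mid X]\le C$ for a fixed $q$. The same proof then gives the bounds with $n^{C/q}$ in place of the powers of $\log n$, and a leading constant depending on $q$. Hence finitely many moments suffice.

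### 4.4 High-dimensional models

**Corollary 4.5 (Least squares in any dimension).** Under Assumption 1, suppose that $\operatorname{Var}(Y\mid X)\ge\sigma_0^2>0$, and that for all $r\ge2$ and $f\in\mathbb H$,
$$\|Y\|_r\le\kappa r,\qquad \|f(X)\|_r\le\kappa r\|f(X)\|_2.$$
Use least squares with any constant step $\gamma\in(0,1]$, and average the last $n/2$ iterates ($n$ even). With $q=8\vee\log(np)$,
$$\delta\le C\log^C(np)/\sqrt n .$$
The constants do not depend on $\gamma$, the dimension or the spectrum of $\Sigma$.

Suppose in addition that $X\in\mathbb R^d$, $|X|_2^2\le\kappa d$, $\mathbb EXX^\top\succeq I/\kappa$ and $K(x,x')=x^\top x'/(\kappa d)$. If $\gamma n\ge Cd\log n$, then Algorithm 1 covers all $d$ coordinates of $\theta^*=(\mathbb EXX^\top)^{-1}\mathbb EXY$ simultaneously. The coverage error is at most $C(\log n)^Cn^{-1/8}$, the radius is $O_{\mathbb P}((\log n)^Cn^{-1/2})$, and the memory is $O(Jd)$.

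The order $n^{-1/2}$ for $\delta$ cannot be improved, since $K\equiv1$ and $\gamma=1$ give a sample mean.

**Corollary 4.6 (Logistic regression in proportional dimension).** Under Assumption 1, let $Y\in\{0,1\}$. Use the logistic loss, a fixed $\gamma\in(0,\gamma_0]$ and the last iterate. Let $V$ consist of at most $n^\kappa$ unit vectors. Suppose that
$$\|f(X)\|_r\le\kappa\sqrt{r/n}\,\|f\|\quad(r\ge2,\ f\in\mathbb H),\qquad \max_{v\in V}\,n\,\mathbb E[v(X)^2\operatorname{Var}(Y\mid X)]\ge1/\kappa .$$
With $q=8\vee\sqrt{\log n}$, we have $\delta\le n^{-1/2}e^{C\sqrt{\log n}}$. Algorithm 1 covers $\mathbb EF$ with coverage error at most $n^{-1/8+o(1)}$.

For the kernel $x^\top x'/d$ with $n\asymp d$, the first condition holds for every sub-Gaussian vector with $|X|_2^2\le d$. The second asks only that the labels be noisy along one of the directions of interest.

## 5 Proof Sketch of the Main Results

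Resample each observation with probability $1-\rho$, and differentiate in $\rho$. This produces centered scores that are independent of the resampled data, and hence an integration by parts formula involving only deletions. Gaussianity then reduces to the concentration of a bilinear expression $T$ in the first differences. Deleting one observation from $T$ multiplies the matrix $D^2F$ into a vector, which is why its operator norm suffices.

Using deletions is essential. The energy inequality controls a perturbation along the directions the algorithm actually visited, and says nothing about the direction of a fresh observation. For least squares it bounds $D^2F$ immediately.

For a nonlinear loss, a first-order Taylor expansion leaves errors that are too large entrywise. We correct the influence weights separately for each of the two deletions. This gives the exact identity (7.13), in which every term is either a product of well-bounded matrices or small enough for Schur's test.

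## 6 Discussion

Gaussian fluctuations of SGD require neither linearization nor a model for the design. Several questions remain.

For non-quadratic losses, our intervals cover the mean output of the algorithm, which at constant step size generally differs from the risk minimizer. We also need $\gamma\le\gamma_0$, and we have verified $\delta\to0$ only in the setting of Corollary 4.6. Theorem 3.2 applies to a fixed kernel and a long horizon as well, but there the influence weights remain to be estimated.

We do not expect the exponent $1/4$ for maximum norms to be sharp; see [22] for sums of independent vectors. Finally, Theorem 3.2 holds for dependent data, whereas Theorem 3.1 uses independence. Extending the latter would be a step toward the bandit and reinforcement learning problems raised in [1].

## 7 Proofs

### 7.1 Proof of Theorem 3.1

We may assume $\mathbb EF=0$, $\sigma=1$ and $\delta<1$. The Efron–Stein inequality gives $\operatorname{Var}F_v\le\mathbb E|DF_v|_2^2$, so $\|B\|_q\ge1$ and $\|A\|_q\ge n^{-1/2}$. Also $A\le B$. Hence $\|A\|_q$, $\|A\|_q\|B\|_q$ and $\|A\|_q^3$ are all at most $\delta$, and $\delta\ge n^{-1/2}$.

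**Step 1: integration by parts.** For $\rho\in(0,1)$, let $\iota_k$ be independent Bernoulli$(\rho)$ variables. Form $Z^\rho$ by keeping $Z_k$ if $\iota_k=1$ and replacing it by an independent copy otherwise. On $F$, $A$ and $B$, a prime denotes evaluation at $Z^\rho$. Put
$$s_k=\frac{\iota_k-\rho}{\rho(1-\rho)}.$$
The vector $s$ is independent of $Z$. It is also, separately, independent of $Z^\rho$. Moreover $s_k$ is independent of $(Z^\rho,(Z_j)_{j\ne k})$. Since $\|s_1\|_r\le\rho^{1/r-1}+(1-\rho)^{1/r-1}$, we have $\int_0^1\|s_1\|_r\,d\rho\le2r$.

The polynomial $\rho\mapsto\mathbb E[F'\mid Z]$ runs from $\mathbb EF$ to $F$. Its derivative is $\sum_k\mathbb E[s_kF'\mid Z]$. As $F^{(k)}(Z^\rho)$ does not involve $\iota_k$, we obtain
$$F-\mathbb EF=\int_0^1\mathbb E\Big[\sum_ks_kD_kF'\,\Big|\,Z\Big]d\rho .\tag{7.1}$$
Condition on $Z^\rho$ and apply symmetrization and Khintchine's inequality to the sum. For any scalar function of independent variables and any $r\ge2$, this gives
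$$\|F-\mathbb EF\|_r\le4r^{3/2}\big\||DF|_2\big\|_r .\tag{7.2}$$
For $g$ bounded or linear, $\mathbb E[s_kD_kF_u'\,g(F^{(k)})]=0$ by the last independence property. Therefore (7.1) yields
$$\mathbb E[F_ug(F)]=\int_0^1\mathbb E\sum_ks_kD_kF'_u\,\{g(F)-g(F-D_kF)\}\,d\rho .\tag{7.3}$$
In particular $\operatorname{Cov}(F_u,F_v)=\int_0^1\mathbb ET_{uv}\,d\rho$, where $T_{uv}=\sum_ks_kD_kF_u'\,D_kF_v$.

**Step 2: concentration of $T$.** Conditional Minkowski's inequality shows that
$$|s\,DF_v|_2,\quad|s\,DF_v'|_2,\quad\|D^2F_v\operatorname{diag}(s)\|_{\rm HS}\quad\text{have $L^q$ norm at most }\|s_1\|_q\|B\|_q.\tag{7.4}$$
View $T_{uv}$ as a function of $n$ independent triples, each consisting of $Z_k$, its copy and $\iota_k$. The variable
$$T^{(j)}=\sum_{k\ne j}s_k(D_kF_u'-D_{jk}F'_u)(D_kF_v-D_{jk}F_v)$$
does not involve the $j$-th triple. The difference $T_{uv}-T^{(j)}$ equals
$$s_jD_jF_u'D_jF_v+\big(D^2F'_u(s\,DF_v)\big)_j+\big(D^2F_v(s\,DF'_u)\big)_j-\sum_ks_kD_{jk}F'_uD_{jk}F_v .$$
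Each row of $D^2F_u'$ has Euclidean norm at most $A'$. So the Euclidean norm of the display, as a vector in $j$, is at most
$$2A'|s\,DF_v|_2+A|s\,DF_u'|_2+A'\|D^2F_v\operatorname{diag}(s)\|_{\rm HS}.$$
Now (7.2) with $r=q/2$, Hölder's inequality and (7.4) give $\|T_{uv}-\mathbb ET_{uv}\|_{q/2}\le Cq^{3/2}\|s_1\|_q\delta$. Hence
$$\int_0^1\mathbb E\max_{u,v}|T_{uv}-\mathbb ET_{uv}|\,d\rho\le Cq^{5/2}p^{4/q}\delta\le CL^4\delta .\tag{7.5}$$

**Step 3: part 1.** Since $\delta$ increases with $q$, take $q=8$. By Stein's method [23, Lemma 2.4], it suffices to bound $|\mathbb E[g'(F)-Fg(F)]|$ for bounded $g$ with $|g'|\le1$ and $|g''|\le2$. By (7.3) and Taylor's formula, this is at most
$$\int_0^1\mathbb E\big[\,|T-\mathbb ET|+AB'|s\,DF|_2\,\big]d\rho .$$
By (7.4) and the first inequality in (7.5), the integral is at most $C\delta$.

**Step 4: part 2.** Let $\eta=L^3\delta^{1/4}$ and $\tau=\log(2p)/\eta\le L^{-2}\delta^{-1/4}$. Replace each block maximum by $\tau^{-1}\log\sum_v2\cosh(\tau y_v)$, where the sum runs over the block. This changes it by at most $\eta$. Compose with a mollification, at scale $\eta$, of the indicator of $E^{2\eta}$. We obtain a smooth function $H$ with
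$$1\{M(y)\in E\}\le H(y)\le1\{M(y)\in E^{4\eta}\}.$$

Let $\pi_v(y)$ be $\cosh(\tau y_v)$ divided by its sum over the block of $v$. The chain rule gives $\sum_{u,v}|\partial_{uv}H|\le C_J\tau^2$ and $|\partial_{uvz}H|\le U_{uvz}$, where
$$U_{uvz}=C_J\tau^3\big(\pi_u\pi_v\pi_z+1_{u=v}\pi_u\pi_z+(1_{u=z}+1_{v=z})\pi_u\pi_v+1_{u=v=z}\pi_u\big).$$
Thus $\sum U_{uvz}\le C_J\tau^3$. Also $U_{uvz}(y+y')\le e^6U_{uvz}(y)$ whenever $\tau|y'|_\infty\le1$.

Take $N$ independent of everything else and differentiate $\mathbb EH(\sqrt tF+\sqrt{1-t}N)$ in $t$. Apply Gaussian integration by parts to the term containing $N$. Apply (7.3) and Taylor's formula to the term containing $F$. By (7.5), the second-order terms differ by at most $C_J\tau^2L^4\delta$.

On the event $\{\tau A\le1\}$, the stability of $U$ bounds the Taylor remainder by
$$C_J\tau^3\max_{u,v,z}\sum_k|s_kD_kF_u'D_kF_vD_kF_z|\le C_J\tau^3AB'\max_v|s\,DF_v|_2 .$$
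By (7.4), its expectation integrates over $\rho$ to at most $C_J\tau^3L\delta$.

On the complement, the remainder is at most $C_J\tau^3A'A^2\sum_k|s_k|$. By the inequalities of Hölder and Markov, this contributes at most $C_J\tau^3q\,n\,\delta\,(\tau\|A\|_q)^{q-4}$. Since $\tau\|A\|_q\le L^{-2}\le n^{-2/q}$ and $q\ge8$, this too is at most $C_J\tau^3L\delta$.

Altogether,
$$|\mathbb EH(F)-\mathbb EH(N)|\le C_J(\tau^2L^4+\tau^3L)\delta\le C_J\delta^{1/4}.\qquad\blacksquare$$

### 7.2 The energy inequality

**Lemma 7.1.** Let $\|\phi_l\|\le1$, $0<h_l\le1$ and $P_l=I-h_l\phi_l\otimes\phi_l$. Suppose $g_l=P_lg_{l-1}+y_l\phi_l$, and put $x_l=\langle g_{l-1},\phi_l\rangle$. Then
$$\|g_k\|^2+\sum_{l\le k}h_lx_l^2\le\|g_0\|^2+\sum_{l\le k}y_l^2/h_l .\tag{7.6}$$
Define $G_{lj}=\langle\phi_l,P_{l-1}\cdots P_{j+1}\phi_j\rangle$ for $l>j$, and $G_{lj}=0$ otherwise. Then
$$\big\|(\sqrt{h_l}\,G_{lj}\sqrt{h_j})_{l,j}\big\|_{\rm op}\le1,\qquad\sum_jh_jG_{lj}^2\le1,\qquad\sum_lh_lG_{lj}^2\le1 .\tag{7.7}$$

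*Proof.* Since $\|\phi_l\|^2\le1/h_l$,
$$\|g_l\|^2-\|g_{l-1}\|^2\le2x_l(y_l-h_lx_l)+(y_l-h_lx_l)^2/h_l=y_l^2/h_l-h_lx_l^2 .$$
Summation gives (7.6). If $g_0=0$, then $x=Gy$, and the first bound in (7.7) follows. The second follows from $|x_l|\le\|g_{l-1}\|\le|y/\sqrt h|_2$. For the third, start from $\phi_j$ at time $j$ with no forcing. ∎

We use the lemma with $h_l=\gamma_lc_l$. When $g_0=0$, the definition of the influence weights gives $\sum_l\omega_l\langle v,g_l\rangle=\sum_ky_kw_{k,v}/\gamma_k$.

### 7.3 Proof of Theorem 3.2

Fix $v$ and drop it from the notation.

**Least squares.** We have $D_kF=w_kr_k$, and $w_k$ involves only $X_k,\dots,X_n$. Hence, for $j<k$,
$$D_{jk}F=-w_kG_{kj}\gamma_jr_j=-\frac{w_k}{\sqrt{\gamma_k}}\,\big(\sqrt{\gamma_k}G_{kj}\sqrt{\gamma_j}\big)\,\sqrt{\gamma_j}\,r_j .$$
The matrix $D^2F$ is the sum of this triangular matrix and its transpose. The first bound in (7.7) gives the claim for $A$, and the second gives the claim for $B$.

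**Convex loss.** In this proof $C$ is absolute, whereas $\lesssim$ allows a factor $C\Lambda^C$. Only absolute constants enter the choice of $\gamma_0\le1/16$. Write $c=(c_l)$ and $\Gamma=\gamma G$. By (7.7),
$$|\sqrt c\,\Gamma y|_2\le|y/\sqrt c|_2,\qquad\sum_jc_j\Gamma_{lj}^2\le\gamma,\tag{7.8}$$
and the same holds for $\Gamma^\top$. In particular $\|\Gamma\|_{\rm op}\le\Lambda$.

We use Schur's test in the following form, which follows from the Cauchy–Schwarz inequality:
$$|S_{jl}|\le|P_{jl}Q_{jl}|\ \text{ for all }j,l\quad\Longrightarrow\quad\|S\|_{\rm op}\le\max_j|P_{j\cdot}|_2\ \max_l|Q_{\cdot l}|_2 .\tag{7.9}$$

Put $\psi_l(t)=\psi(\hat f_{l-1}(X_l)+t,Y_l)$. For $|t|\le4\gamma$, its derivatives of orders one to four are bounded by $c_le^{|t|}\le2c_l$.

For a set $S$ of skipped steps, let $x^S_l$ be the change in $\hat f_{l-1}(X_l)$. Each update is non-expansive and moves the iterate by at most $\gamma$, so $|x^S_l|\le\gamma|S|$. Subtracting the two recursions gives
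$$x^S=\Gamma y^S,\qquad F^{(S)}-F=\langle w,y^S\rangle,\qquad y^S_l=c_lx_l^S+\psi_l(0)-1_{l\notin S}\,\psi_l(x^S_l).\tag{7.10}$$

**Step 1: one deletion.** Let $\mathbf e_j$ be the $j$-th coordinate vector. Then $y^j=\psi_j(0)\mathbf e_j+r^j$ with $|r^j_l|\le c_l(x_l^j)^2$. By (7.8), $|\sqrt c\,x^j|_2\le\sqrt\gamma+\gamma|\sqrt c\,x^j|_2$. Thus
$$|\sqrt c\,x^j|_2\le2\sqrt\gamma .\tag{7.11}$$

Let $\mathsf X$ and $\mathsf R$ be the matrices with rows $x^j$ and $r^j$. Let $S_1$ be the largest column norm of $\mathsf X$. By the Cauchy–Schwarz inequality,
$$\sum_j(\Gamma r^j)_l^2\le\sum_j|\sqrt c\,x^j|_2^2\sum_kc_k\Gamma_{lk}^2(x^j_k)^2\le4\gamma^2S_1^2 .$$
Hence $S_1\le\sqrt{\gamma\Lambda}+2\gamma S_1$. All rows and columns of $\mathsf X$ therefore have norm $\lesssim1$.

By (7.9), any matrix with entries $O(\mathsf X_{jl}^2)$ has operator norm $\lesssim1$. Since
$$\mathsf X=(\operatorname{diag}(\psi_j(0))+\mathsf R)\Gamma^\top,\qquad DF=-(\operatorname{diag}(\psi_j(0))+\mathsf R)w,$$
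we obtain $\|\mathsf X\|_{\rm op}\lesssim1$ and $|DF|_2\lesssim|w|_2$. By (7.11), also $|DF|_\infty\le2|w|_\infty$.

**Step 2: corrected weights.** Put $m^j_l=\psi_l'(x^j_l)-c_l$, so that $|m^j_l|\le2c_l|x^j_l|$. Since $\Gamma$ is strictly triangular, there is a unique vector $\beta^j$ with
$$\beta^j=\Gamma^\top\big(m^j(w-\beta^j)\big).$$
Let $t_j=|m^j(w-\beta^j)/\sqrt c|_2$. By (7.8), $|\sqrt c\,\beta^j|_2\le t_j$, and so $t_j\le2|\sqrt c\,x^jw|_2+2\gamma t_j$. It follows that
$$|\sqrt c\,\beta^j|_2\le4|\sqrt c\,x^jw|_2,\qquad|\beta^j|_\infty\le4\sqrt\gamma\,|\sqrt c\,x^jw|_2 .\tag{7.12}$$
By Step 1, $\max_j|\beta^j|_2\lesssim|w|_\infty$ and $\sum_j|\beta^j|_2^2\lesssim|w|_2^2$.

**Step 3: an identity for two deletions.** For $j\ne k$, put $z=x^{jk}-x^j-x^k$ and $\eta=y^{jk}-y^j-y^k$. Then $z=\Gamma\eta$ and $D_{jk}F=\langle w,\eta\rangle$. Define
$$\mathsf E_{jl}=\psi_l(x^j_l)-\psi_l(0),\qquad \pi_l=-\int_0^{x^j_l}\!\!\int_0^{x_l^k}\psi_l''(s+t)\,dt\,ds .$$
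A skipped step does not affect predictions made at or before that step. So (7.10) and Taylor's formula give
$$\eta=\mathsf E_{jk}\mathbf e_k+\mathsf E_{kj}\mathbf e_j+\pi+\zeta-(m^j+m^k)z,\qquad|\zeta_l|\le Cc_l\big(z_l^2+(x^j_lx^k_l)^2\big).$$
Here we used $\psi_l'(x^j_l+x^k_l)-c_l=m^j_l+m^k_l+O(c_l|x^j_lx^k_l|)$.

By the definition of $\beta^j$, we have $\langle\beta^j,\eta\rangle=\langle m^j(w-\beta^j),z\rangle$. Writing $w=(w-\beta^j-\beta^k)+\beta^j+\beta^k$, we obtain
$$D_{jk}F=\big\langle w-\beta^j-\beta^k,\ \mathsf E_{jk}\mathbf e_k+\mathsf E_{kj}\mathbf e_j+\pi+\zeta\big\rangle+\big\langle\beta^km^j+\beta^jm^k,\ z\big\rangle .\tag{7.13}$$

Next apply (7.8) to $z=\Gamma\eta$, and absorb a term $C\gamma|\sqrt c\,z|_2$ into the left side. This yields
$$|\sqrt c\,z|_2\le C\,\Xi_{jk}\le C\gamma,\qquad\Xi_{jk}:=|x^j_k|+|x^k_j|+|\sqrt c\,x^jx^k|_2 .\tag{7.14}$$
By Step 1, the rows and columns of $\Xi$ have norm $\lesssim1$.

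**Step 4: bounding the terms of (7.13).** Call a matrix *controlled* if its operator norm is $\lesssim|w|_\infty$ and its Hilbert–Schmidt norm is $\lesssim|w|_2$. This property survives transposition, removal of the diagonal, and multiplication by a matrix of operator norm $\lesssim1$. A matrix dominated entrywise by a non-negative controlled matrix is controlled.

Call $P$ *admissible* if $\|P\|_{\rm op}\lesssim1$ and $|P_{jl}|\lesssim|\mathsf X_{jl}|$. The matrices $\mathsf X$, $(\mathsf X_{jl}^2)$, $\mathsf E$, $(m^j_l)$ and $(\psi_l''(0)x^j_l)$ are admissible. Indeed, each equals $\mathsf X$ times a bounded diagonal matrix, plus a matrix with entries $O(\mathsf X_{jl}^2)$.

For admissible $P$, Step 2 and (7.9) show that the matrices
$$(P_{jl}w_l),\qquad(P_{jl}\beta^l_l),\qquad(P_{jl}\beta^j_l)\tag{7.15}$$
are controlled. The same is true with $|w_l|$ and $|\beta^j_l|$ in place of $w_l$ and $\beta^j_l$. We now treat the terms of (7.13) as matrices in $(j,k)$.

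*The terms with $\mathsf E$.* These have the form (7.15), or are transposes of such matrices.

*The term with $\pi$.* Since $\psi_l''(s+t)=\psi_l''(s)+\psi_l''(t)-\psi_l''(0)+O(|st|)$,
$$\pi_l=-m^j_lx^k_l-x^j_lm^k_l+\psi_l''(0)x^j_lx^k_l+O\big((x^j_l)^2(x^k_l)^2\big).$$
Each explicit term has the form $P_{jl}Q_{kl}$ with $P$ and $Q$ admissible. Summing it against $w_l$ or $\beta_l^j$ gives a matrix from (7.15) multiplied by $Q^\top$, which is controlled. The case of $\beta^k_l$ is symmetric. Entrywise domination with $P=Q=(\mathsf X_{jl}^2)$ handles the remainder, and also the part $(x_l^jx_l^k)^2$ of the bound on $\zeta$.

*The last inner product.* By (7.14), $|\langle\beta^km^j,z\rangle|\lesssim\Xi_{jk}|\beta^kx^j|_2$. Also $\sum_j|\beta^kx^j|_2^2\lesssim|\beta^k|_2^2$. By (7.9) and Step 2, this matrix and its transpose are controlled.

*The part $c_lz_l^2$ of the bound on $\zeta$.* Summed against $|\beta^j_l|+|\beta_l^k|$, it is $\lesssim(|\beta^j|_2+|\beta^k|_2)\Xi_{jk}^2$. This is controlled, because $(\Xi_{jk}^2)$ has operator norm $\lesssim1$ by (7.9).

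There remains $W_{jk}=\sum_l|w_l|c_lz_l^2$. Since $W_{jk}\le C|w|_\infty\Xi_{jk}^2$, we have now proved $\|D^2F\|_{\rm op}\lesssim|w|_\infty$.

For the Hilbert–Schmidt norm, write $z=z^{jk}$ and let $S_2^2=\max_l\sum_{j\ne k}(z^{jk}_l)^2$. The Cauchy–Schwarz inequality and (7.14) give $W_{jk}^2\le C\gamma^2\sum_lc_lw_l^2(z_l^{jk})^2$. Hence
$$\|D^2F\|_{\rm HS}\le C\Lambda^C|w|_2+C\gamma|\sqrt c\,w|_2\,S_2 .\tag{7.16}$$
The argument is valid for the matrix $(\langle w,\eta\rangle)_{j\ne k}$ with an arbitrary vector $w$. Take $w$ to be the $l$-th row of $\Gamma$, so that $\langle w,\eta\rangle=z_l^{jk}$. By (7.8), we get $S_2\le C\Lambda^C+C\gamma^{3/2}S_2$. Thus $S_2\lesssim1$. Returning to (7.16) with the original $w$ completes the proof. ∎

### 7.4 Proof of Theorem 3.3

For an adapted Hilbert-valued sequence $\xi_l$ and $r\ge2$,
$$\Big\|\sum_l(\xi_l-\mathbb E_{l-1}\xi_l)\Big\|_r\le Cr^2\Big\|\Big(\sum_l\|\xi_l\|^2\Big)^{1/2}\Big\|_r .\tag{7.17}$$
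This combines Burkholder's square function inequality, with constant $r-1$ [24], and the dual Doob inequality $\|\sum\mathbb E_{l-1}a_l\|_{r/2}\le(r/2)\|\sum a_l\|_{r/2}$ for $a_l\ge0$.

**Variance.** Given $Z_k$, the variables $w_k$ and $r_k$ are independent, with means $\Omega_k(X_k)$ and $e_k$. So $\mathbb E[F\mid Z_k]$ equals $\Omega_k(X_k)e_k$ plus a constant. By orthogonality,
$$\operatorname{Var}F\ge\sum_k\operatorname{Var}\mathbb E[F\mid Z_k]\ge\sigma_0^2\sum_k\mathbb E\,\Omega_k(X)^2 .$$

**Residuals.** Iterate the identity
$$\hat f_j-f_j^\circ=P_j(\hat f_{j-1}-f^\circ_{j-1})+\gamma_j(e_j\phi_j-\mathbb Ee_j\phi_j).$$
This gives
$$e_k-r_k=\sum_{j<k}\big(\xi_j-\mathbb E[\xi_j\mid Z_{j+1},\dots,Z_k]\big),\qquad\xi_j=\gamma_jG_{kj}e_j ,\tag{7.18}$$
which is a martingale in decreasing $j$. By (7.7), $\sum_j\xi_j^2\le\max_je_j^2$. So (7.17) and a union bound in $L^{2q}$ give $\||r|_\infty\|_{2q}\le CL^CR$.

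**Weights.** The vectors $U_k=\sum_{j\ge k}\omega_jP_{k+1}\cdots P_jv$ satisfy $U_k=\omega_kv+P_{k+1}U_{k+1}$, and $\mathbb EU_k=\Omega_k/\gamma_k$. Subtracting the means and iterating gives
$$\Omega_k(X_k)-w_k=\sum_{l>k}\big(\xi_{lk}-\mathbb E[\xi_{lk}\mid X_1,\dots,X_{l-1}]\big),\qquad\xi_{lk}=\gamma_kG_{lk}\Omega_l(X_l).$$
By (7.7),
$$\frac{\bar\gamma}{\gamma_k}\sum_l\xi_{lk}^2\le\max_l\frac{\bar\gamma}{\gamma_l}\Omega_l(X_l)^2,\qquad\sum_k\xi_{lk}^2\le\Omega_l(X_l)^2 .$$
Put $Q=\sum_l\Omega_l(X_l)^2$. Applying (7.17) to its summands gives $\|Q\|_q\le b^2+Cq^2a\|Q\|_q^{1/2}$. Hence $\|Q\|_q^{1/2}\le Cq^2(a+b)$.

Now apply (7.17) first for each fixed $k$, and then to the vectors $(\xi_{lk})_k\in\mathbb R^n$. We obtain
$$\Big\|\max_{k,v}\sqrt{\bar\gamma/\gamma_k}\,|w_{k,v}|\Big\|_{2q}\le CL^Ca,\qquad\big\|\max_v|w_v|_2\big\|_{2q}\le CL^C(a+b).$$
By Theorem 3.2,
$$\|A\|_q\le CL^CRa,\qquad\|B\|_q\le CL^CR(a+b).\tag{7.19}$$
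This proves the theorem if $a\le b$. Otherwise the bound is trivial, since $R\ge\sigma_0$ and $\delta\le1$. ∎

### 7.5 Proof of Theorem 4.1

**Anti-concentration.** Let $M$ and $M'$ be independent copies of the maximum norm of a centered Gaussian vector in $\mathbb R^p$ whose largest variance is one. We claim that, for $0<\eta\le1$,
$$\mathbb P(|M-M'|\le\eta)\le C\eta\log^2(8p/\eta).\tag{7.20}$$
We use Nazarov's inequality [25]. It states that the maximum of $m$ centered jointly Gaussian variables, all with standard deviation at least $s$, lies in a given interval of length $\eta$ with probability at most $(\eta/s)(\sqrt{2\log m}+2)$.

Fix $t\ge2\eta$ and put $u^2=2\log(2p/\eta)$. With probability at least $1-\eta$, all coordinates with standard deviation at most $t/(2u)$ are below $t/2$ in absolute value. Applying Nazarov's inequality to the others gives
$$\mathbb P(|M-t|\le\eta)\le\eta+C\eta u^2/t.$$
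Since $\mathbb P(M'\le t)\le t$, averaging over $t=M'$ proves (7.20).

**Coverage.** Define
$$W_0=(\langle v,\tilde f\rangle)_v-\mathbb EF,\qquad W_j=\tfrac12(\langle v,\bar f^{j,+}-\bar f^{j,-}\rangle)_v\quad(j\ge1).$$
For each $j$, the two runs are independent copies of the original run. Every $W_j$ is therefore centered, with covariance $\operatorname{Cov}(F)/2$. Reversing all coins of a replicate $j\ge1$ changes the sign of $W_j$ and fixes the other blocks. So the blocks are uncorrelated, and their Gaussian counterparts are i.i.d.

Regard the $k$-th pair together with its coins as one variable, and delete it by skipping step $k$ in all runs. The quantities $A$ and $B$ for $(W_0,\dots,W_J)$ are at most their maxima over the $2J+2$ runs. Theorem 3.1 thus applies with $\delta$ and $L$ enlarged by at most a factor $C_J$.

Apply it to $E=\{m:m_0\le m_{(i)}\}$ and to its complement. For the Gaussian blocks, $E$ has probability $i/(J+1)$ by exchangeability. Changing the target from $\mathbb EF$ to $\theta$ moves $m_0$ by at most $\sqrt2|\theta-\mathbb EF|_\infty/\sigma$. Enlarging either set by $C_J\varepsilon$ adds only points with $\min_{j\ge1}|m_0-m_j|\le C_J\varepsilon$. The coverage bound now follows from (7.20).

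The bound on the radius follows from Theorem 3.1 and $\mathbb E|N|_\infty\le\sigma\sqrt{2\log2p}$. ∎

### 7.6 Proofs of the corollaries

For constant steps, put $\lambda=1/(n\gamma)$ and $\Phi_j(\mu)=\gamma\sum_{l=0}^{j-1}(1-\gamma\mu)^l$. On $[0,1]$,
$$\frac1{\mu+1/(j\gamma)}\le\Phi_j(\mu)\le\frac2{\mu+1/(j\gamma)} .\tag{7.21}$$

**Proof of Corollary 4.2.** For the band, let $V$ correspond to a grid of $p\le n^C$ points such that every $K_x$ is within $n^{-3}$ of $V$. Then $\max_{K_x\in V}\mathcal N_x(\lambda)\asymp D$ for large $n$. In part 3 this holds by hypothesis. Take $q=8\vee\log(np)$.

Since $\|f_k^\circ-f^*\|\le\|f^*\|$, we have $|e_k|\le|\epsilon_k|+\|f^*\|$ and $R\le C\log n$. Next, $\Omega_{k,K_x}=n^{-1}\Phi_{n-k+1}(\Sigma)K_x$. So (7.21) and the Cauchy–Schwarz inequality give $a\le CD/n$.

Let $\nu_x$ be the spectral measure of $\Sigma$ at $K_x$. By (7.21),
$$b^2\asymp\frac1n\max_{K_x\in V}\int\frac{\mu}{(\mu+\lambda)^2}\,\nu_x(d\mu).$$
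The integral is at most $\mathcal N_x(\lambda)$. Conversely, for $\eta<1$, the range $\mu\le\eta\lambda$ contributes at most $2\eta\mathcal N_x(\eta\lambda)\le C\eta^{1-1/\alpha}D$ to $\mathcal N_x(\lambda)$. Taking $\eta$ to be a small constant shows that $b^2\asymp D/n$. Theorem 3.3 now gives
$$\delta\le C(\log n)^C\sqrt{D/n}.$$

To bound $\sigma$ from above, note that $F-\mathbb EF$ is the sum of the martingale differences $\Omega_k(X_k)r_k-\mathbb E[\Omega_k(X_k)r_k\mid Z_1,\dots,Z_{k-1}]$. The matrix $G$ depends only on the covariates, so (7.18) and (7.7) give $\mathbb E[r_k^2\mid X_k]\le C$. Hence $\sigma\asymp b$.

In each run, $\|\bar f\|\le\sum_k|Y_k|$. With probability $1-O(1/n)$, passing from the grid to $\mathcal X$ therefore changes all maxima by at most $1/n\le C\sigma\delta$. This is absorbed in the enlargement used in Section 7.5, and part 1 follows.

Finally, $\mathbb E\bar f-f^*=-\Psi(\Sigma)f^*$, where
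$$0\le\Psi(\mu)=\frac1n\sum_{k=1}^n(1-\gamma\mu)^k\le\frac{2\lambda}{\mu+\lambda}.$$
By the Cauchy–Schwarz inequality, for every $x$,
$$|\mathbb E\bar f(x)-f^*(x)|\le\sqrt{2\lambda\mathcal N_x(\lambda)}\,\|\Psi(\Sigma)^{1/2}f^*\|\le C\sigma\gamma^{-1/2}\|\Psi(\Sigma)^{1/2}f^*\| .$$
If $f^*\in\Sigma^s\mathbb H$, the last norm is at most $C\lambda^s$, which proves part 2.

For part 3, $\nu_x(\{0\})\le\lambda\mathcal N_x(\lambda)\to0$ for all $x$, so $\Sigma$ is injective. By dominated convergence, the last norm then tends to zero for every $f^*\in\mathbb H$. Apply Theorem 4.1 with $p=1$. ∎

**Proof of Corollary 4.5.** Each $\Omega_{k,v}$ is a non-negative function of $\Sigma$ applied to $v$. By (7.21), this function is at most $C/(n(\mu+\lambda))$ for all $k$. It is at least $c/(n(\mu+\lambda))$ for $n/2<k\le3n/4+1$. Hence $\max_{k,v}\|\Omega_{k,v}(X)\|_2\le Cb/\sqrt n$, and moment equivalence gives $a\le CLb/\sqrt n$.

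In $L^2$, we have $f_k^\circ=(I-(I-\gamma \mathcal T)^k)\mathbb E[Y\mid X=\cdot\,]$, where $\mathcal T$ is the integral operator of $K$. So $\|f_k^\circ(X)\|_2\le\|Y\|_2$ and $R\le CL$. Theorem 3.3 gives the bound on $\delta$.

In the linear model, $\Sigma\succeq I/(\kappa^2d)$, and the coordinate functionals satisfy $\|v\|^2=1/(\kappa d)$. When $\gamma n\ge\kappa^2d$, it follows that
$$\frac c{nd}\le b^2\le\frac Cn\max_v\langle v,\Sigma^{-1}v\rangle\le\frac Cn .$$
The bias is at most $|\theta^*|_2\,e^{-\gamma n/(2\kappa^2d)}$, and $|\theta^*|_2\le\sqrt\kappa\,\|Y\|_2$. So it is at most $\sigma/n$ once $\gamma n\ge Cd\log n$. Theorem 4.1 gives the coverage bound. The radius follows from $\sigma\le\|B\|_q$ and (7.19). ∎

**Proof of Corollary 4.6.** Here $L\le e^{C\sqrt{\log n}}$. We keep the notation of Section 7.3.

*Curvature.* Since $-t\psi(t,y)\le1/2$, we have $\|\hat f_k\|^2\le2k$. As $X_k$ is independent of $\hat f_{k-1}$, the predictions $\hat f_{k-1}(X_k)$ are sub-Gaussian with a constant parameter. Also $c_k^{-1}\le4e^{|\hat f_{k-1}(X_k)|}$. Therefore
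$$\|\Lambda^C\|_{2q}\le n^{1/(2q)}e^{Cq}\le e^{C\sqrt{\log n}}.$$

*Weights.* Running (7.6) backward in time from $v$ gives $|\sqrt c\,w|_2^2\le\gamma$. So $|w|_2^2\le\Lambda$.

The linear recursion with curvatures $c+m^k$ and forcing $y$ coincides with the recursion with curvatures $c$ and forcing $(I+\operatorname{diag}(m^k)\Gamma)^{-1}y$. Its influence vector is therefore $w-\beta^k$. In particular,
$$w_k-\beta^k_k=\gamma U_k^\circ(X_k),\qquad U_k^\circ=P^\circ_{k+1}\cdots P^\circ_nv,$$
where the operators $P_l^\circ$ belong to the run that skips step $k$. The vector $U_k^\circ$ is independent of $Z_k$ and has norm at most one.

By (7.11) and (7.12), $|\beta_k^k|\le8\gamma|w|_\infty$. Hence $|w|_\infty\le2\gamma\max_k|U_k^\circ(X_k)|$, and
$$\big\|\max_v|w_v|_\infty\big\|_{2q}\le CL/\sqrt n .$$

*Variance.* Take $v$ attaining the maximum in the second hypothesis. Let $k>(1-\eta)n$, where $\eta\in(0,1)$ is chosen below.

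For $l>k$, the number $x^k_l$ is the value at $X_l$ of a function that is independent of $X_l$ and has norm at most one. So $\||x^k|_2\|_4\le C\sqrt\eta$. Applying (7.6) backward to the partial products $P_l^\circ\cdots P_n^\circ v-v$ gives $\|U_k^\circ-v\|^2\le\sum_{l>k}v(X_l)^2$, whose mean is at most $C\eta$.

By Step 1 of Section 7.3 and (7.12),
$$|D_kF+\gamma\psi_k(0)U_k^\circ(X_k)|\le C|w|_\infty|x^k|_2.$$
Combining these bounds,
$$\|D_kF+\gamma\psi_k(0)v(X_k)\|_2\le CL\sqrt{\eta/n}.$$

Consider the orthogonal projection $\mathbb E[\,\cdot\mid Z_k]-\mathbb E[\,\cdot\mid X_k]$. It annihilates $F^{(k)}$. It maps $-\gamma\psi_k(0)v(X_k)$ to $\gamma(Y_k-\mathbb E[Y_k\mid X_k])v(X_k)$, whose $L^2$ norm is at least $\gamma/\sqrt{\kappa n}$.

Choose $\eta$ to be a small constant multiple of $L^{-2}$. Then $\operatorname{Var}\mathbb E[F\mid Z_k]\ge\gamma^2/(4\kappa n)$ for at least $\eta n$ indices $k$. Hence $\sigma\ge1/(CL)$.

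Theorem 3.2 and Hölder's inequality now give $\delta\le n^{-1/2}e^{C\sqrt{\log n}}$. Theorem 4.1 gives the coverage bound. ∎

## References

[1] M. Liu, Z. Shang and Y. Yang. Scalable statistical inference in non-parametric least squares. arXiv:2310.00881, 2023.

[2] A. Dieuleveut and F. Bach. Nonparametric stochastic approximation with large step-sizes. *Ann. Statist.*, 2016.

[3] B. Polyak and A. Juditsky. Acceleration of stochastic approximation by averaging. *SIAM J. Control Optim.*, 1992.

[4] Y. Fang, J. Xu and L. Yang. Online bootstrap confidence intervals for the stochastic gradient descent estimator. *JMLR*, 2018.

[5] M. Sheshukova et al. Gaussian approximation and multiplier bootstrap for stochastic gradient descent. arXiv:2502.06719, 2025.

[6] L. Yu, K. Balasubramanian, S. Volgushev and M. Erdogdu. An analysis of constant step size SGD in the non-convex regime: asymptotic normality and bias. *NeurIPS*, 2021.

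[7] B. Agrawalla, K. Balasubramanian and P. Ghosal. Statistical inference for linear functionals of online least-squares SGD when $t\gtrsim d^{1+\delta}$. arXiv:2510.19734, 2025.

[8] G. Ben Arous, R. Gheissari and A. Jagannath. High-dimensional limit theorems for SGD: effective dynamics and critical scaling. *NeurIPS*, 2022.

[9] R. Gheissari and A. Jagannath. Universality of high-dimensional scaling limits of stochastic gradient descent. arXiv:2512.13634, 2025.

[10] Y. Cheng, Z. Chen and Q. Lin. Optimal confidence band for kernel gradient flow estimator. arXiv:2605.05768, 2026.

[11] S. Chatterjee. Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields*, 2009.

[12] G. Last, G. Peccati and M. Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincaré inequalities and stabilization. *Probab. Theory Related Fields*, 2016.

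[13] R. Lachièze-Rey and G. Peccati. New Berry–Esseen bounds for functionals of binomial point processes. *Ann. Appl. Probab.*, 2017.

[14] P. Ivanisvili, R. van Handel and A. Volberg. Rademacher type and Enflo type coincide. *Ann. of Math.*, 2020.

[15] V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.*, 2013.

[16] B. Hassibi, A. Sayed and T. Kailath. $H^\infty$ optimality of the LMS algorithm. *IEEE Trans. Signal Process.*, 1996.

[17] F. Bach. Self-concordant analysis for logistic regression. *Electron. J. Stat.*, 2010.

[18] P. McCarthy. Pseudo-replication: half samples. *Rev. Int. Statist. Inst.*, 1969.

[19] H. Lam and Z. Wang. Cheap bootstrap for fast uncertainty quantification of stochastic gradient descent. arXiv:2310.11065, 2023.

[20] W. Zhu, Z. Lou, Z. Wei and W. B. Wu. High confidence level inference is almost free using parallel stochastic optimization. arXiv:2401.09346, 2024.

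[21] M. Paul and A. K. Kuchibhotla. On a probability inequality for order statistics with applications to bootstrap, conformal prediction, and more. arXiv:2604.15229, 2026.

[22] V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474, 2026.

[23] L. Chen, L. Goldstein and Q.-M. Shao. *Normal Approximation by Stein's Method*. Springer, 2011.

[24] D. Burkholder. Sharp inequalities for martingales and stochastic integrals. *Astérisque* 157–158, 1988.

[25] V. Chernozhukov, D. Chetverikov and K. Kato. Detailed proof of Nazarov's inequality. arXiv:1711.10696, 2017.
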